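\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{qst}[thm]{Question}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{claim}{Claim}

\newcommand{\forces}{\Vdash}
\newcommand{\powerset}{\mathcal{P}}
\newcommand{\rest}{\mathbin{\upharpoonright}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\q}{\mathbb{Q}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\T}{\mathbb{T}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\crit}{crit}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\Fn}{Fn}

\title{Strongly compact cardinals and Cohen forcing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Usuba proved that any strongly compact cardinal $\kappa$ can be made
indestructible under $\Add(\kappa,\delta)$ for all $\delta$ at once.
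We give a direct proof, using one preparatory forcing and an arbitrary
fine ultrapower of sufficiently high degree. No fast function forcing,
Menas property, or Easton support iteration is needed. Beyond elementary
facts about forcing and ultrapowers, the proof quotes only Easton's lemma
and Silver's lifting criterion.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Adding Cohen subsets to a regular cardinal $\kappa$ is the basic way of
increasing $2^\kappa$, but it may destroy the large cardinal properties
of $\kappa$. By a theorem of Scott, for example, a measurable cardinal
cannot be the first failure of GCH. In general one must therefore prepare
the universe below $\kappa$. For a supercompact cardinal, Laver's
preparation \cite{laver} does this. For an arbitrary strongly compact
cardinal, Hamkins \cite{hamkins} obtained indestructibility under
$\Add(\kappa,1)$. Usuba then obtained indestructibility under every
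$\Add(\kappa,\delta)$, in a paper with Apter and Dimopoulos
\cite[Theorem 3.1]{adu}. Our purpose is to simplify the proof of
Usuba's theorem.

The proof in \cite{adu}, which is the only earlier one known to us, needs
a function $f:\kappa\to\kappa$ with the \emph{Menas property}. This means
that there are fine ultrapowers $j:V\to M$ of every degree with
$j(f)(\kappa)>|[\mathrm{id}]|^M$. Such a function is added by Woodin's fast
function forcing, and this step rests on two theorems of Hamkins
\cite[Section 1]{hamkins}. The first, proved by a lifting argument, says that
$\kappa$ stays strongly compact. The second, proved by altering an
embedding of the extension and then factoring it, says that the generic
function has the Menas property. One then forces with an Easton support
iteration of lottery sums guided by $f$, and carries out another lifting
argument.

The role of $f$ is to produce, in $M$, a long interval after $\kappa$ on
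which the iteration does nothing. We obtain this interval from the choice
of a condition. At a stage $\alpha$ of our forcing, a condition chooses the
index set $I$ of the Cohen forcing to be used there, and the next stage has
to lie above the rank of $I$. Adding a single index of high rank to $I$
does not change the Cohen extension, but it makes the interval as long as
we wish. Since that index can be chosen \emph{after} $j$, the ultrapower
needs no special property. The first forcing extension and both theorems
about it are thereby avoided.

We also replace names for Cohen conditions by ground model functions
whose values name single bits. Lower bounds are then unions, and the
mixing of names amounts to overwriting one function by another. As a
result, one short proposition takes the place of the factor analysis of
both the fast function forcing and the iteration.

Several ingredients come from earlier work. Clause (1) of Definition
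\ref{defn:forcing} is modelled on Woodin's fast function conditions, and
letting the generic filter choose the iterands is the idea behind Hamkins'
lottery preparation \cite{hamkins}. Functions into names for bits go back
to Mitchell \cite{mitchell}. The analysis of such a forcing through a product
follows Laver's termspace method (see \cite[Section 22]{cummings}) and
Abraham \cite{abraham}. Our master condition is obtained by Usuba's
argument \cite[Claims 1 and 2]{adu}, and the way we locate the final
ultrafilter is due to Menas \cite{menas}, as used in \cite{hamkins,adu}.
All of these steps are proved below. The contribution of this note is the
preparation, which lets them be combined in a single argument.

Section \ref{sec:prelim} fixes notation and states the standard facts we
quote. Section \ref{sec:prep} defines the preparation and proves its two
basic properties. Section \ref{sec:main} proves Usuba's theorem and derives
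its consequence for the continuum function. We end with a question in
Section \ref{sec:ques}.

\section{Preliminaries}\label{sec:prelim}

Forcing notions are preorders, and stronger conditions are smaller. A
forcing notion is \emph{$\nu$-closed} if its descending sequences of length
less than $\nu$ have lower bounds. We write $\Fn(I,2,\kappa)$ for the set
of partial functions from $I$ to $2$ of size less than $\kappa$, ordered by
reverse inclusion. Thus $\Add(\kappa,\delta)=\Fn(\kappa\times\delta,2,\kappa)$.
A generic filter for $\Fn(I,2,\kappa)$ is identified with its union
$g:I\to2$.

We regard each subset $A$ of a forcing notion $\q$ as a name for a bit.
Its \emph{value} under a generic filter $G$ is
\[
A^G=\begin{cases}1&\text{if }A\cap G\neq\emptyset,\\
0&\text{otherwise.}\end{cases}
\]
For instance, $\q$ itself always has value $1$, and
$\{q\in\q\mid q\forces\varphi\}$ names the truth value of $\varphi$.

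We use Easton's lemma and Silver's criterion in the following forms.

\begin{prop}[{\cite[Lemma 15.19]{jech}}]\label{prop:easton}
Let $\nu$ be inaccessible, $|\B|<\nu$, and $\T$ be $\nu$-closed. If
$K\times H$ is $V$-generic for $\B\times\T$, then every function in
$V[K\times H]$ from an ordinal less than $\nu$ into $V$ belongs to $V[K]$.
\end{prop}

\begin{prop}[{\cite[Proposition 9.1]{cummings}}]\label{prop:silver}
Let $j:N\to N^*$ be an elementary embedding between transitive models of
ZFC. If $G$ is $N$-generic for $\q$, $G^*$ is $N^*$-generic for $j(\q)$,
and $j[G]\subseteq G^*$, then $j$ extends to an elementary embedding
$j:N[G]\to N^*[G^*]$.
\end{prop}

A regular uncountable cardinal $\kappa$ is \emph{strongly compact} if
$\powerset_\kappa\theta$ carries a $\kappa$-complete fine ultrafilter for
each cardinal $\theta\geq\kappa$. Such a $\kappa$ is measurable, and hence
is an inaccessible limit of inaccessibles. If $j:V\to M$ is the ultrapower
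by any such ultrafilter and $s=[\mathrm{id}]$, then
\[
\crit(j)=\kappa,\qquad {}^\kappa M\subseteq M,\qquad
j[\theta]\subseteq s\subseteq j(\theta),\qquad
\theta\leq|s|^M<j(\kappa).
\]

\section{Results for the preparatory forcing}\label{sec:prep}

We define conditions and their ordering by a simultaneous recursion. For
inaccessible $\alpha$, let $\p_\alpha$ denote the set of conditions that
belong to $V_\alpha$.

\begin{defn}\label{defn:forcing}
A \emph{condition} is a function $p$ on a set of inaccessible cardinals
such that for each $\alpha\in\dom(p)$:
\begin{enumerate}
\item[(1)] $p\rest\alpha\in V_\alpha$.
\item[(2)] $p(\alpha)=\langle I^p_\alpha,c^p_\alpha\rangle$, where
$I^p_\alpha$ is any set and $c^p_\alpha$ is a partial function of size less
than $\alpha$ from $I^p_\alpha$ to $\powerset(\p_\alpha)$.
\end{enumerate}
We put $q\leq p$ if $\dom(q)\supseteq\dom(p)$ and for each
$\alpha\in\dom(p)$:
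\begin{enumerate}
\item[(3)] $I^q_\alpha=I^p_\alpha$ and
$\dom(c^q_\alpha)\supseteq\dom(c^p_\alpha)$.
\item[(4)] For each $i\in\dom(c^p_\alpha)$, the condition $q\rest\alpha$
forces in $\p_\alpha$ that $c^q_\alpha(i)$ and $c^p_\alpha(i)$ have the
same value.
\end{enumerate}
For inaccessible $\alpha$ and any set $I$, let $\B_{\alpha,I}$ be the set
of conditions $b$ with $\max(\dom(b))=\alpha$ and $I^b_\alpha=I$.
\end{defn}

The recursion is legitimate, because $\p_\gamma$ and its ordering are
determined by the $\p_\alpha$ for $\alpha<\gamma$. Any restriction of a
condition is a weaker condition, and $q\leq p$ implies
$q\rest\beta\leq p\rest\beta$ for all ordinals $\beta$. Transitivity of
$\leq$ follows by induction. Note also that $b\mapsto b\rest\alpha$
identifies $\B_{\alpha,\emptyset}$ with $\p_\alpha$.

The first proposition describes what happens once the index set at some
stage $\alpha$ has been chosen.

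\begin{prop}\label{prop:factor}
Let $\alpha<\gamma$ be inaccessible, let $I\in V_\gamma$, and let $J$ be
any set. Let $\nu\leq\gamma$ be the least inaccessible above $\alpha$ with
$I\in V_\nu$. Order
\[
\T=\{t\in\B_{\gamma,J}\mid\min(\dom(t))\geq\nu\}
\]
by setting $t'\preceq t$ if $\dom(t')\supseteq\dom(t)$, and
$I^{t'}_\beta=I^t_\beta$ and $c^{t'}_\beta\supseteq c^t_\beta$ for all
$\beta\in\dom(t)$. Suppose $K\times H$ is $V$-generic for
$\B_{\alpha,I}\times\T$, and put
\[
K^*=\{r\in\B_{\gamma,J}\mid b\cup t\leq r
\text{ for some }b\in K\text{ and }t\in H\}.
\]
Then $K^*$ is $V$-generic for $\B_{\gamma,J}$, and every function in
$V[K^*]$ from an ordinal less than $\nu$ into $V$ belongs to $V[K]$.
\end{prop}

\begin{proof}
Since $\B_{\alpha,I}\in V_\nu$, each union $b\cup t$ satisfies (1).
Thus $\langle b,t\rangle\mapsto b\cup t$ is an order preserving map from
$\B_{\alpha,I}\times\T$ to $\B_{\gamma,J}$, and $K^*$ is a filter.

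For genericity, let $D\subseteq\B_{\gamma,J}$ be dense and open. It is
enough to extend a given pair $\langle b,t\rangle$ to a pair whose union is
in $D$. Choose $r\leq b\cup t$ in $D$. As $I^r_\alpha=I$, clause (1) shows
that $\dom(r)$ misses the interval $(\alpha,\nu)$. Let
$b'=r\rest(\alpha+1)$. Obtain $t'$ from $r\rest[\nu,\gamma]$ by replacing
$c^r_\beta(i)$ with $c^t_\beta(i)$ whenever the latter is defined. The new
names at $\beta$ are subsets of $V_\beta$, so (1) still holds. Hence
$t'\in\T$, $t'\preceq t$, and $b'\leq b$.

We check that $r'=b'\cup t'$ extends $r$, and so lies in $D$. Clause (3)
is clear, and we prove (4) by induction on $\beta\in\dom(r)$. If (4) holds
below $\beta$, then $r'\rest\beta\leq r\rest\beta$. Since $r\leq b\cup t$,
the condition $r\rest\beta$ forces each replaced name $c^r_\beta(i)$ to
have the same value as its replacement $c^t_\beta(i)$. Therefore
$r'\rest\beta$ forces this too.

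The last assertion follows from Proposition \ref{prop:easton} once we know
that $\T$ is $\nu$-closed. Given a $\preceq$-descending sequence
$\langle t_\xi\mid\xi<\eta\rangle$ with $0<\eta<\nu$, form $t$ by taking
the union of the domains and, at each $\beta$, the common index set and
the union of the functions $c^{t_\xi}_\beta$. Every $\beta\in\dom(t)$ is an
inaccessible greater than $\eta$, and for all sufficiently large $\xi$ we
have $t_\xi\rest\beta\in V_\beta$ and $|c^{t_\xi}_\beta|<\beta$. It follows
that $t\rest\beta\in V_\beta$ and $|c^t_\beta|<\beta$. So $t$ is a lower
bound in $\T$.
\end{proof}

The second proposition says that the top stage of $\B_{\kappa,I}$ is
ordinary Cohen forcing. For $b\in\B_{\kappa,I}$, let $\dot c_b$ be a
$\p_\kappa$-name for the function $i\mapsto c^b_\kappa(i)^G$ on
$\dom(c^b_\kappa)$.

\begin{prop}\label{prop:cohen}
Let $\kappa$ be an inaccessible limit of inaccessibles. Then $\p_\kappa$
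preserves the regularity of $\kappa$, and for any set $I$, the map
$b\mapsto\langle b\rest\kappa,\dot c_b\rangle$ is a dense embedding of
$\B_{\kappa,I}$ into $\p_\kappa*\dot{\Fn}(I,2,\kappa)$.
\end{prop}

\begin{proof}
Fix $\eta<\kappa$. We first show that after forcing with $\p_\kappa$, the
range of each $F:\eta\to V$ is covered by a set in $V$ of size less than
$\kappa$. Suppose $p$ forces otherwise, and choose an inaccessible
$\alpha<\kappa$ with $p,\eta\in V_\alpha$. Apply Proposition
\ref{prop:factor} with $\gamma=\kappa$ and both index sets empty, so that
$K$ and $K^*$ are generic for $\p_\alpha$ and $\p_\kappa$. Choose $K$ to
contain $p$. Then $p\in K^*$, and every $F:\eta\to V$ in $V[K^*]$ lies in
$V[K]$. As $|\p_\alpha|\leq\alpha$, its range is covered by a set in $V$ of
size at most $\alpha$, a contradiction. In particular, $\kappa$ stays
regular.

By (3) and (4), the given map preserves and reflects the ordering. To see
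that its range is dense, take $\langle p,\dot q\rangle$. By the previous
paragraph, we may strengthen $p$ so that it forces
$\dom(\dot q)\subseteq x$ for some $x\subseteq I$ in $V$ of size less than
$\kappa$. For $i\in x$, let
\[
c(i)=\{r\in\p_\kappa\mid r\forces\langle i,1\rangle\in\dot q\}.
\]
Then $b=p\cup\{\langle\kappa,\langle I,c\rangle\rangle\}$ belongs to
$\B_{\kappa,I}$, and $p\forces\dot c_b\supseteq\dot q$.
\end{proof}

Consequently, generic filters $K\subseteq\B_{\kappa,I}$ correspond to
pairs $\langle G,g\rangle$, where $G$ is $V$-generic for $\p_\kappa$ and
$g$ is $V[G]$-generic for $\Fn(I,2,\kappa)^{V[G]}$. We have
$V[K]=V[G][g]$, and
\begin{equation}\label{eq:corr}\tag{$*$}
G=\{b\rest\kappa\mid b\in K\},\qquad
K=\{b\in\B_{\kappa,I}\mid b\rest\kappa\in G
\text{ and }(\dot c_b)^G\subseteq g\}.
\end{equation}

\section{Results for a strongly compact cardinal}\label{sec:main}

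We can now prove Usuba's theorem, with $\p_\kappa$ as the preparation.

\begin{thm}[Usuba]\label{thm:main}
Suppose $\kappa$ is strongly compact and $G$ is $V$-generic for
$\p_\kappa$. Then $\kappa$ is strongly compact in $V[G]$, and for every
ordinal $\delta$ it remains so after forcing over $V[G]$ with
$\Add(\kappa,\delta)^{V[G]}$.
\end{thm}

\begin{proof}
Write $\p=\p_\kappa$, and let $g$ be $V[G]$-generic for
$\Add(\kappa,\delta)^{V[G]}$. We allow $\delta=0$, which covers $V[G]$
itself. By Proposition \ref{prop:cohen} and the closure of
$\Add(\kappa,\delta)$, the cardinal $\kappa$ is regular in $V[G][g]$.
Working there, fix a cardinal $\lambda\geq\kappa$. List all subsets of
$\powerset_\kappa\lambda$, possibly with repetitions, as
$\vec X=\langle X_\xi\mid\xi<\theta\rangle$, where
$\theta\geq\max(\lambda,\delta)$ is a cardinal. In $V$, let $j:V\to M$ be
the ultrapower by any $\kappa$-complete fine ultrafilter on
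$\powerset_\kappa\theta$. Put
\[
s=[\mathrm{id}],\qquad \mu=|s|^M,\qquad
I=(\kappa\times\delta)\cup\{\mu\},\qquad \B=\B_{\kappa,I}.
\]

Extend $g$ by setting $g(\mu)=0$. This makes $g$ generic over $V[G]$ for
$\Fn(I,2,\kappa)$ without changing the model $V[G][g]$. Let
$K\subseteq\B$ correspond to $\langle G,g\rangle$ as in \eqref{eq:corr}.

Since ${}^\kappa M\subseteq M$, the model $M$ computes $\p$ and $\B$
correctly. Since $\delta,\mu<j(\kappa)$, we have $I\in V^M_{j(\kappa)}$,
and so $\B\subseteq j(\p)$. We shall use Proposition \ref{prop:factor} in
$M$ with $\alpha=\kappa$, $\gamma=j(\kappa)$, and $J=j(I)$, so that
$\B^M_{\gamma,J}=j(\B)$. Let $\nu$ and $\T$ be as defined there. The extra
index ensures that $\mu<\nu$.

For $i\in I$, let $b_i\in\B$ be the condition with domain $\{\kappa\}$ and
$c^{b_i}_\kappa=\{\langle i,\p\rangle\}$. It says only that bit $i$ is $1$.
By \eqref{eq:corr}, $b_i\in K$ if and only if $g(i)=1$.

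\begin{claim}\label{claim:master}
There is $t_0\in\T$ with domain $\{j(\kappa)\}$ such that
$c^{t_0}_{j(\kappa)}(j(i))=\{b_i\}$ for all $i\in I$.
\end{claim}

\begin{proof}
In $V$, fix a surjection $e:\theta\to I$. For each $i\in I$, choose
$h_i:\powerset_\kappa\theta\to\powerset(\p)$ representing $\{b_i\}$. Let
$c\in M$ be represented by
\[
x\longmapsto\{\langle i,h_i(x)\rangle\mid i\in e[x]\}.
\]
By \L o\'s's theorem, $c$ is in $M$ a partial function of size less than
$j(\kappa)$ from $j(I)$ to $\powerset(j(\p))$. By fineness,
$c(j(i))=[h_i]=\{b_i\}$ for every $i\in I$. Take
$t_0=\{\langle j(\kappa),\langle j(I),c\rangle\rangle\}$.
\end{proof}

Let $H\subseteq\T$ be $V[K]$-generic with $t_0\in H$. Then $K\times H$ is
$M$-generic, so Proposition \ref{prop:factor} gives an $M$-generic filter
$K^*\subseteq j(\B)$. Let $\langle G^*,g^*\rangle$ correspond to $K^*$ by
Proposition \ref{prop:cohen}, applied in $M$ to $j(\kappa)$ and $j(I)$.

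\begin{claim}\label{claim:lift}
$j$ extends to an elementary embedding $j:V[K]\to M[K^*]$.
\end{claim}

\begin{proof}
We first observe that $G^*\cap\B=K$. If $b\in K$, then
$b=(b\cup t_0)\rest j(\kappa)\in G^*$. Conversely, if $b\in G^*\cap\B$, then
$(b'\cup t)\rest j(\kappa)\leq b$ for some $b'\in K$ and $t\in H$.
Restricting to $\kappa+1$ gives $b'\leq b$, so $b\in K$.

Every member of $G$ is a restriction of a member of $K$, and $j$ is the
identity on $\p\subseteq V_\kappa$. Hence $j[G]=G\subseteq G^*$, and
Proposition \ref{prop:silver} extends $j$ to $j:V[G]\to M[G^*]$.

Next, $t_0\in K^*$, so $g^*(j(i))=\{b_i\}^{G^*}$ for each $i\in I$. This
value is $1$ exactly when $b_i\in G^*\cap\B=K$. Thus $g^*(j(i))=g(i)$. If
$q\subseteq g$ is a condition in $\Fn(I,2,\kappa)^{V[G]}$, then
$|q|<\crit(j)$, and so
\[
j(q)=\{\langle j(i),g(i)\rangle\mid i\in\dom(q)\}\subseteq g^*.
\]
Proposition \ref{prop:silver} now extends $j$ to an embedding of
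$V[G][g]=V[K]$ into $M[G^*][g^*]=M[K^*]$.
\end{proof}

The set $s\cap j(\lambda)$ includes $j[\lambda]$ and has size less than
$j(\kappa)$ in $M$. As $\crit(j)=\kappa$, it follows that
\[
W=\{X_\xi\mid\xi<\theta\text{ and }s\cap j(\lambda)\in j(X_\xi)\}
\]
is a fine ultrafilter on the algebra
$\powerset(\powerset_\kappa\lambda)^{V[K]}$ which is $\kappa$-complete for
sequences in $V[K]$. It remains to show that $W\in V[K]$. In $M[K^*]$, form
\[
Z=\{\zeta\in s\mid s\cap j(\lambda)\in j(\vec X)_\zeta\}.
\]
Since $|s|^M=\mu<\nu$, Proposition \ref{prop:factor} gives
$Z\in M[K]\subseteq V[K]$. Now $j[\theta]\subseteq s$ and
$j\rest\theta\in V$, so
\[
W=\{X_\xi\mid\xi<\theta\text{ and }j(\xi)\in Z\}\in V[K].
\]
As $\lambda$ was arbitrary, $\kappa$ is strongly compact in
$V[K]=V[G][g]$.
\end{proof}

The application to the continuum function in \cite[Corollary 3.2]{adu}
follows in the usual way.

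\begin{cor}[Usuba]\label{cor:gch}
Suppose $\kappa$ is strongly compact and $\delta>\kappa$ is a cardinal with
$\delta^\kappa=\delta$. Then some forcing extension preserves all cardinals
$\geq\kappa$, keeps $\kappa$ strongly compact, and satisfies
$2^\kappa=\delta$. If $2^\kappa=\kappa^+$, this applies to every cardinal
$\delta$ with $\cf(\delta)>\kappa$.
\end{cor}

\begin{proof}
Since $|\p_\kappa|=\kappa$, the preparation preserves the cardinals above
$\kappa$ and the equation $\delta^\kappa=\delta$. In $V[G]$, the cardinal
$\kappa$ is inaccessible, so $\Add(\kappa,\delta)$ preserves cardinals and
forces $2^\kappa=\delta$. Theorem \ref{thm:main} gives the first assertion.

For the second, Solovay's theorem \cite[Theorem 20.8]{jech} says that
$\rho^{\cf(\rho)}=\rho^+$ for every singular $\rho>\kappa$ with
$2^{\cf(\rho)}<\rho$. If $2^\kappa=\kappa^+$, induction on the cardinals
$\rho>\kappa$ therefore gives $\rho^\kappa=\rho^+$ when
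$\cf(\rho)\leq\kappa$, and $\rho^\kappa=\rho$ otherwise.
\end{proof}

Taking $\delta=(2^\kappa)^+$, we see that the failure of GCH at a strongly
compact cardinal has the same consistency strength as strong compactness.

\section{Questions}\label{sec:ques}

If the ground model already has a function with the Menas property, the
fast function step in \cite{adu} can be omitted, and the remaining
preparation is $\kappa$-c.c. The forcing $\p_\kappa$ is not
$\kappa$-c.c., since there are $\kappa$ incompatible choices of index set
at each stage. Our argument therefore does not address the following.

\begin{qst}
Given a strongly compact cardinal $\kappa$, must there be a
$\kappa$-c.c.\ forcing which makes its strong compactness indestructible
under every $\Add(\kappa,\delta)$?
\end{qst}

\end{document}
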